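\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\HS}{\mathcal{L}_{HS}}
\newcommand{\Bf}{\mathfrak{B}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[A Contraction Proof for Infinite-dimensional Singular ODE's]{A Contraction Proof of Well-Posedness for Infinite-dimensional Singular ODE's with Fractional Noise}
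\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} We give a short proof of the theorem of Ba\~nos, Bauer, Meyer-Brandis and Proske on unique, Malliavin differentiable strong solutions of Hilbert space valued equations with singular drift and additive fractional noise. One $L^2$-estimate, obtained from a telescoping sum, shows that the Picard map is a contraction and that it preserves a bound on the Malliavin derivative. No change of measure, local time, compactness criterion or sewing lemma is needed. The argument also removes the integrability condition on the drift and the summability condition on the Hurst parameters.

\medskip
\textbf{Keywords.} regularization by noise; fractional Brownian motion; Picard iteration; strong solutions of SDEs; Malliavin differentiability

\section{Introduction}

This paper is about a simple way of solving stochastic differential equations (SDEs) in infinite dimensions whose drift is only bounded and measurable.

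The starting point is the ordinary differential equation
\[
 \frac{d}{dt}X_t=b(t,X_t),\qquad X_0=x\in\Hc,\qquad t\in[0,T],
\]
in a separable Hilbert space $\Hc$. For Lipschitz $b$ it is solved by Picard iteration, while for bounded measurable $b$ it can have many solutions or none. A. K. Zvonkin \cite{Zvo} and A. Y. Veretennikov \cite{Ver} discovered that in finite dimensions an additive Brownian noise repairs both defects. G. Da Prato, F. Flandoli, E. Priola and M. R\"ockner \cite{DFPR} obtained a result of this type in Hilbert spaces, for almost every initial point and in the presence of a dissipative linear term.

D. Ba\~nos, M. Bauer, T. Meyer-Brandis and F. Proske \cite{BBMP} proposed a noise that needs no linear term. They consider
\begin{equation}\label{eq:SDE}
 X_t=x+\int_0^t b(s,X_s)\,ds+\Bb_t,\qquad \Bb_t=\sum_{k\ge1}\lambda_kB_t^{H_k}e_k,
\end{equation}
where $\{e_k\}_{k\ge1}$ is an orthonormal basis of $\Hc$ and the $B^{H_k}$ are independent fractional Brownian motions with $\sup_kH_k<\frac1{12}$ and $\sum_kH_k<\frac16$. Their main theorem asserts that \eqref{eq:SDE} has a unique, Malliavin differentiable strong solution for every drift in a class $\Bf$, which we recall in \eqref{eq:classB}. Their argument combines Girsanov's theorem, a double approximation of the drift, integration by parts against local times, estimates of iterated integrals and a compactness criterion on Wiener space.

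We prove this theorem by Banach's fixed point theorem. Our version, Theorem~\ref{thm:main}, asks of the Hurst parameters and the drift only that
\[
 \sup_{k\ge1}H_k<\frac12\qquad\text{and}\qquad \sup_{t,y}\sum_{k\ge1}\lambda_k^{-2}\langle b(t,y),e_k\rangle_\Hc^2<\infty .
\]

Let us describe the method. After dividing the $k$-th coordinate by $\lambda_k$, the task is to find a fixed point of the map $\phi\mapsto\int_0^\cdot f(r,B_r+\phi_r)\,dr$, where $B=(B^{H_k})_{k\ge1}$ and $f$ is bounded with values in $\ell^2$. For smooth $f$, the difference of two images and the Malliavin derivative of one image both lead to integrals of the form
\[
 I_t=\int_0^t\nabla f(r,B_r+\phi_r)V_r\,dr .
\]
We estimate $I$ by testing it against itself:
\[
 \Eb|I_t-I_s|^2=2\int_s^t\Eb\big\langle I_r-I_s,\nabla f(r,B_r+\phi_r)V_r\big\rangle\,dr .
\]
In the integrand we move the time argument of $I$, $\phi$ and $V$ from $s$ to $r$, halving the remaining distance at each step. A step of length $\delta$ changes these processes by $O(\delta^{1/2})$ in $L^2$, while the noise still to come averages $\nabla f$ down to $O(\delta^{-\sup_k H_k})$. The errors are summable, and in a suitable H\"older norm we obtain $[I]^2\le\frac12[I][V]$. Only the supremum of $|f|$ enters, so the resulting bounds pass to measurable $f$.

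We now turn to related work. Equations with irregular drift and fractional noise in $\Rb^d$ were studied by D. Nualart, Y. Ouknine \cite{NO} for $d=1$ and by R. Catellier, M. Gubinelli \cite{CG} for general $d$. The most efficient treatments rest on the stochastic sewing lemma of K. L\^e \cite{Le}; see the lectures \cite{But} and the recent paper \cite{BLM}. In particular, L. Galeati and M. Gerencs\'er \cite{GG} obtain well-posedness and Malliavin differentiability in $\Rb^d$, without Girsanov's theorem, from sewing and linear Young equations. In Hilbert spaces, L. Anzeletti, O. Butkovsky, M. Gerencs\'er and A. Shaposhnikov \cite{ABGS} apply sewing to evolution equations with Brownian noise and H\"older drift. These papers do not cover \eqref{eq:SDE}, and we know of no later proof of the theorem of \cite{BBMP}.

Several of our ideas come from this literature. Linearizing the equation, freezing the drift part at an earlier time and then conditioning is the method of \cite{Le,GG}, and dyadic telescoping is what drives the proof of the sewing lemma. Picard iteration for irregular drifts, controlled by sewing in H\"older norms of moments, appears in \cite{BDG,WHLY}; compare \cite{FHL}. Dimension-free Gaussian averaging in Cameron--Martin directions is used in \cite{ABGS}. The exponential weight in our norm is due to A. Bielecki \cite{Bie}, and bounding Malliavin derivatives along the Picard iterates is classical \cite[Section 2.2]{Nua}. Our contribution is Proposition~\ref{prop:key}, in which one scalar telescoping sum replaces the sewing machinery and yields existence, uniqueness and differentiability together.

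Section~\ref{sec:prelim} contains the facts we need on fractional Brownian motion and the Malliavin derivative, and Section~\ref{sec:noise} defines the noise and the notions of solution. The theorem is proved in Section~\ref{sec:strong}. Section~\ref{sec:example} exhibits a drift of class $\Bf$ which no change of measure can remove, so that avoiding Girsanov's theorem is also necessary for the full statement. Two elementary lemmas are proved in the appendix. We use no result of \cite{BBMP}, and our references to that paper are to its arXiv version of 2019.

\subsection*{Notation}
The time horizon satisfies $1\le T<\infty$. We put $y^{(k)}:=\langle y,e_k\rangle_\Hc$ and $b_k:=\langle b,e_k\rangle_\Hc$. We regard $\Rb^d\subset\ell^2\subset\Rb^\Nb$ and give $\Rb^\Nb$ the product topology.
\begin{itemize}
\item $|\cdot|$ is the norm of any Hilbert space. For operators it is the norm of the space $\HS$ of Hilbert--Schmidt operators, and $|\cdot|_\op$ is the operator norm. Thus $|AA'|\le|A|\,|A'|_\op\le|A|\,|A'|$.
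\item $\|Y\|:=(\Eb|Y|^2)^{1/2}$ for a Hilbert space valued random variable $Y$.
\item A function $f:[0,T]\times\Rb^\Nb\to\ell^2$ is \emph{smooth cylindrical} if $f(t,z)=g(t,z_1,\dots,z_d)$ for some $d$ and some $g\in C_c^\infty(\Rb^{1+d};\Rb^d)$. Its Jacobian $\nabla f$ in $z$ is viewed as a finite rank operator on $\ell^2$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Fractional Brownian motion}
For $H\in(0,\frac12)$ and $0<v<r$ let
\[
 K_H(r,v):=c_H\left[\Big(\frac vr\Big)^{\frac12-H}(r-v)^{H-\frac12}+\Big(\frac12-H\Big)v^{\frac12-H}\int_v^r w^{H-\frac32}(w-v)^{H-\frac12}dw\right],
\]
where $c_H>0$ is given by
\[
 \frac{2H}{c_H^2}=(1-2H)\int_0^1p^{-2H}(1-p)^{H-\frac12}\,dp .
\]
If $W$ is a standard Brownian motion, then $B^H_r:=\int_0^rK_H(r,v)\,dW_v$ is a fractional Brownian motion, that is, a centered Gaussian process with $B_0^H=0$ and $\Eb|B^H_r-B^H_s|^2=|r-s|^{2H}$; see \cite[Proposition 5.1.3]{Nua}. We always take its continuous version. The following form of local non-determinism (compare \cite{Pitt}) has a constant which does not depend on $H$.

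\begin{lemma}\label{lem:variance}
If $H\in(0,\frac12)$ and $\frac r2\le u<r$, then $\int_u^rK_H(r,v)^2\,dv\ge\frac14(r-u)^{2H}$.
\end{lemma}
\begin{proof}
Drop the second summand of $K_H$ and use $(v/r)^{1-2H}\ge\frac12$. This bounds the integral from below by $\frac{c_H^2}{4H}(r-u)^{2H}$. The substitution $q=p^{1-2H}\ge p$ gives $2H/c_H^2\le\int_0^1(1-q)^{H-\frac12}dq\le2$, so $c_H^2\ge H$.
\end{proof}

\subsection{Malliavin derivative}
Let $W=(W^{(k)})_{k\ge1}$ be a sequence of independent Brownian motions with augmented filtration $\Fb^W=(\Fc_t^W)_{t\in[0,T]}$, and put $\mathfrak H:=L^2([0,T];\ell^2)$. For a separable Hilbert space $Y$, we denote by $\Db^{1,2}(Y)$ the space of $Y$-valued Malliavin differentiable functionals of $W$. The derivative $DF$ takes values in $\HS(\mathfrak H,Y)$, and
\[
 \|DF\|^2=\sum_{m\ge1}\int_0^T\Eb|D_s^mF|^2\,ds,
\]
where $D^m$ is the derivative with respect to $W^{(m)}$. We use three standard facts \cite[Proposition 1.2.3, Lemma 1.2.3, Proposition 1.2.8]{Nua}, which extend from the scalar case coordinate by coordinate.
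\begin{enumerate}[(M1)]
\item If $F\in\Db^{1,2}(\Rb^d)$ and $g\in C^1_b(\Rb^d;\Rb^d)$, then $g(F)\in\Db^{1,2}(\Rb^d)$ and $Dg(F)=\nabla g(F)DF$.
\item If $F_n\in\Db^{1,2}(Y)$, $\|F_n-F\|\to0$ and $\|DF_n\|\le c$ for all $n$, then $F\in\Db^{1,2}(Y)$ and $\|DF\|\le c$.
\item If $F\in\Db^{1,2}(Y)$ is $\Fc_t^W$-measurable, then so is $DF$.
\end{enumerate}

\section{Cylindrical fractional Brownian motion and notions of solution}\label{sec:noise}

Fix Hurst parameters $H_k>0$ and weights $\lambda_k\ge0$ such that
\begin{equation}\label{eq:noise}
 \bar H:=\sup_{k\ge1}H_k<\frac12,\qquad\sum_{k\ge1}\frac{\lambda_k}{\sqrt{H_k}}<\infty .
\end{equation}
The second condition is the one imposed in \cite{BBMP}, and the first is weaker than the conditions on $H_k$ made there.

A \emph{stochastic basis} is a filtered probability space $(\Omega,\Fc,\Fb,\Pb)$ satisfying the usual conditions, together with a sequence $W=(W^{(k)})_{k\ge1}$ of independent Brownian motions which is adapted to $\Fb$ and whose increments after time $s$ are independent of $\Fc_s$, for every $s$. On such a basis we set
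\[
 B_t^{H_k}:=\int_0^tK_{H_k}(t,v)\,dW_v^{(k)},\qquad B_t:=(B_t^{H_k})_{k\ge1}\in\Rb^\Nb .
\]
This is the usual meaning of an $\Fb$-fractional Brownian motion \cite{NO}. Define
\[
 \Lambda z:=\sum_{k\ge1}\lambda_kz_ke_k\qquad\text{on}\qquad \mathcal Z:=\Big\{z\in\Rb^\Nb:\sum_{k\ge1}\lambda_k^2z_k^2<\infty\Big\}.
\]
The set $\mathcal Z$ is a Borel subspace containing $\ell^2$, and $\Lambda:\ell^2\to\Hc$ is bounded. By \cite[Theorem 1]{BMNZ} and self-similarity, $\Eb\sup_{t\le T}|B_t^H|\le c_T/\sqrt H$ with $c_T$ independent of $H$. Hence $\sum_k\lambda_k\sup_{t\le T}|B^{H_k}_t|<\infty$ almost surely, and the noise $\Bb_t=\Lambda B_t$ of \eqref{eq:SDE} is a continuous $\Hc$-valued process. Moreover $\Bb_t\in\Db^{1,2}(\Hc)$, because $\|\Bb_t\|^2=\|D\Bb_t\|^2=\sum_k\lambda_k^2t^{2H_k}<\infty$.

\begin{definition}
A \emph{weak solution} is a continuous, $\Fb$-adapted, $\Hc$-valued process $X$ on a stochastic basis which almost surely satisfies \eqref{eq:SDE} for all $t\in[0,T]$. It is \emph{strong} if it is adapted to the augmented filtration $\Fb^\Bb$ of $\Bb$. It is \emph{pathwise unique} if it is indistinguishable from every weak solution on the same basis, and \emph{unique in law} if it has the same law as every weak solution on any basis. It is \emph{Malliavin differentiable} if $X_t\in\Db^{1,2}(\Hc)$ for all $t\in[0,T]$.
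\end{definition}

\section{Strong Solutions and Malliavin Derivative}\label{sec:strong}

The class $\Bf$ of \cite{BBMP} consists of the Borel functions $b:[0,T]\times\Hc\to\Hc$ for which there are $(C_k),(D_k)\in\ell^1$ such that, for all $k$,
\begin{equation}\label{eq:classB}
\begin{gathered}
 \sup_{t,y}|b_k(t,y)|\le C_k\lambda_k,\\
 \sup_{d\ge1}\int_{\Rb^d}\sup_t\Big|b_k\Big(t,\sum_{j\le d}\lambda_j\sqrt{\mathfrak K_{H_j}}\,y_je_j\Big)\Big|\,dy\le D_k\lambda_k .
\end{gathered}
\end{equation}
Here the $\mathfrak K_{H_j}$ are positive local non-determinism constants. We assume only that
\begin{equation}\label{eq:drift}
 b=\Lambda\beta\quad\text{for a Borel function }\beta:[0,T]\times\Hc\to\ell^2\text{ with }|\beta|\le M<\infty .
\end{equation}
This follows from the first line of \eqref{eq:classB}: take $\beta_k=b_k/\lambda_k$ (and $\beta_k=0$ if $\lambda_k=0$) and $M=\sum_kC_k$.

We fix a stochastic basis and proceed in four steps:
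\begin{enumerate}[\quad 1)]
\item We set up the Picard map on a complete metric space of adapted processes.
\item We estimate its linearization for smooth cylindrical drifts.
\item We deduce, for measurable drifts, that it is a contraction and preserves a bound on the Malliavin derivative.
\item We identify the solutions of \eqref{eq:SDE} with its fixed points.
\end{enumerate}

\subsection{The Picard map}
Let $\mu>0$, to be fixed in Proposition~\ref{prop:key}. For a square integrable, Hilbert space valued process $V$ with $V_0=0$ put
\[
 [V]:=\sup_{0\le s<t\le T}e^{-\mu t}\,\frac{\|V_t-V_s\|}{\sqrt{t-s}} .
\]
Then $\|V_t\|\le e^{\mu t}\sqrt T\,[V]$. If $\|V^n_t-V_t\|\to0$ for every $t$, then $[V]\le\liminf_n[V^n]$, that is, $[\,\cdot\,]$ is lower semicontinuous.

Let $\Ac$ be the set of $\Fb$-adapted, $\ell^2$-valued processes $\phi$ with $\phi_0=0$ and $M$-Lipschitz paths, taken up to indistinguishability. This set is convex, and it is complete for the metric $[\phi-\psi]$. Indeed, a Cauchy sequence converges in $L^2$ at each time, the limit has a modification in $\Ac$, and lower semicontinuity gives convergence in the metric. For a Borel function $f:[0,T]\times\Rb^\Nb\to\ell^2$ with $|f|\le M$ we define $\Phi_f:\Ac\to\Ac$ by
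\[
 (\Phi_f\phi)_t:=\int_0^tf(r,B_r+\phi_r)\,dr .
\]

\subsection{A linear estimate for smooth drifts}
In the next proposition $U$ is any separable Hilbert space and $E:=\HS(U,\ell^2)$. We shall use it with $U=\Rb$, so that $E=\ell^2$, and with $U=\mathfrak H$.

\begin{proposition}\label{prop:key}
There is $\mu>0$, depending only on $M$, $T$ and $\bar H$, with the following property. Let $f$ be smooth cylindrical with $|f|\le M$, and let $\phi\in\Ac$. Let $V$ be an adapted $E$-valued process with $V_0=0$ and $[V]<\infty$, and let $\kappa:[0,T]\to E$ be deterministic and continuous with $|\kappa_r|_\op\le a$. Then
\[
 I_t:=\int_0^t\nabla f(r,B_r+\phi_r)(\kappa_r+V_r)\,dr\qquad\text{satisfies}\qquad[I]\le\tfrac12\big(a+[V]\big).
\]
\end{proposition}

\begin{proof}
Put $\theta:=\frac12-\bar H\in(0,\frac12)$. The constants implied by $\lesssim$ depend only on $M$, $T$ and $\bar H$.

Since $\nabla f$ is bounded and continuous, the integrand is a continuous function of $r$ with values in $L^2(\Omega;E)$. So $I$ is adapted and continuously differentiable in $L^2(\Omega;E)$, and in particular $[I]<\infty$. Fix $s<t$ and write $J_r:=I_r-I_s$. Then
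\begin{equation}\label{eq:energy}
 \|J_t\|^2=2\int_s^t\Eb\big\langle J_r,\nabla f(r,B_r+\phi_r)(\kappa_r+V_r)\big\rangle\,dr .
\end{equation}
Fix $r\in(s,t]$. For $n\ge0$ let $\delta_n:=2^{-n}(r-s)$, $r_n:=r-\delta_n$ and
\[
 \Theta_n:=\Eb\big\langle J_{r_n},\nabla f(r,B_r+\phi_{r_n})(\kappa_r+V_{r_n})\big\rangle .
\]
We have $\Theta_0=0$ because $r_0=s$, and by continuity $\Theta_n$ converges to the integrand of \eqref{eq:energy}.

Let $n\ge1$, so that $r_n-r_{n-1}=r-r_n=\delta_n$ and $r_n\ge r/2$. In $\Theta_n$ and $\Theta_{n-1}$ everything except $B_r$ is $\Fc_{r_n}$-measurable. We may therefore replace the two Jacobians by
\[
 G_n:=\Eb\big[\nabla f(r,B_r+\phi_{r_n})\,\big|\,\Fc_{r_n}\big],\qquad
 G_n':=\Eb\big[\nabla f(r,B_r+\phi_{r_{n-1}})\,\big|\,\Fc_{r_n}\big].
\]
Now $B_r$ is the sum of an $\Fc_{r_n}$-measurable vector and of the Gaussian vector with coordinates $\int_{r_n}^rK_{H_k}(r,v)\,dW^{(k)}_v$, which is independent of $\Fc_{r_n}$. These coordinates are independent, and by Lemma~\ref{lem:variance} their variances are at least $\frac14\delta_n^{2H_k}\ge\frac14(\delta_n/T)^{2\bar H}$. Lemma~\ref{lem:gauss} and $|\phi_{r_n}-\phi_{r_{n-1}}|\le M\delta_n$ give, almost surely,
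\begin{equation}\label{eq:G}
 |G_n|+|G_n'|\lesssim\delta_n^{-\bar H},\qquad|G_n-G_n'|\lesssim\delta_n^{1-2\bar H}\lesssim\delta_n^\theta .
\end{equation}
Changing one factor at a time, we find
\begin{align*}
 \Theta_n-\Theta_{n-1}={}&\Eb\big\langle J_{r_n}-J_{r_{n-1}},\,G_n(\kappa_r+V_{r_n})\big\rangle\\
 &+\Eb\big\langle J_{r_{n-1}},\,(G_n-G_n')(\kappa_r+V_{r_n})\big\rangle\\
 &+\Eb\big\langle J_{r_{n-1}},\,G_n'(V_{r_n}-V_{r_{n-1}})\big\rangle .
\end{align*}
By the definition of $[\,\cdot\,]$,
\[
 \|J_{r_n}-J_{r_{n-1}}\|\le e^{\mu r}\sqrt{\delta_n}\,[I],\qquad\|J_{r_{n-1}}\|\le e^{\mu r}\sqrt T\,[I],
\]
and the corresponding bounds hold for $V$. Also $|G(\kappa_r+V_{r_n})|\le|G|\,(a+|V_{r_n}|)$ for every Hilbert--Schmidt operator $G$. So \eqref{eq:G} and the Cauchy--Schwarz inequality bound each of the three terms, and
\[
 |\Theta_n-\Theta_{n-1}|\lesssim e^{2\mu r}\,[I]\big(a+[V]\big)\,\delta_n^\theta .
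\]
We sum over $n$, using $\sum_n\delta_n^\theta\lesssim(t-s)^\theta$, and insert the result into \eqref{eq:energy}:
\[
 e^{-2\mu t}\frac{\|I_t-I_s\|^2}{t-s}\lesssim[I]\big(a+[V]\big)\,(t-s)^{\theta}\cdot\frac1{t-s}\int_s^te^{-2\mu(t-r)}\,dr .
\]
The last factor is at most $\min\{1,(\mu(t-s))^{-1}\}\le(\mu(t-s))^{-\theta}$. Taking the supremum over $s<t$ yields $[I]^2\lesssim\mu^{-\theta}[I](a+[V])$. Since $[I]<\infty$, the claim follows for $\mu$ large enough.
\end{proof}

\subsection{Measurable drifts}
From now on $\mu$ is as in Proposition~\ref{prop:key}. Let $\Ac_1$ be the set of $\Fb^W$-adapted $\phi\in\Ac$ such that $\phi_t\in\Db^{1,2}(\ell^2)$ for all $t$ and $[D\phi]\le\sqrt T$. By (M2), applied to increments, $\Ac_1$ is closed in $\Ac$ under $L^2$-convergence at each time.

\begin{proposition}\label{prop:contraction}
Let $f:[0,T]\times\Rb^\Nb\to\ell^2$ be Borel with $|f|\le M$. Then
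\begin{enumerate}[(i)]
\item $[\Phi_f\phi-\Phi_f\psi]\le\frac12[\phi-\psi]$ for all $\phi,\psi\in\Ac$;
\item $\Phi_f\phi\in\Ac_1$ for all $\phi\in\Ac_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $f$ is smooth cylindrical and depends on the first $d$ coordinates. With $\phi^\rho:=\rho\phi+(1-\rho)\psi\in\Ac$ we have
\[
 (\Phi_f\phi-\Phi_f\psi)_t=\int_0^1\int_0^t\nabla f(r,B_r+\phi^\rho_r)(\phi_r-\psi_r)\,dr\,d\rho .
\]
Thus (i) follows from Minkowski's inequality and Proposition~\ref{prop:key} with $\kappa=0$ and $V=\phi-\psi$.

For (ii), let $\kappa_r:=D(B_r^{H_1},\dots,B_r^{H_d})$. This is the deterministic operator
\[
 \kappa_rh=\Big(\int_0^rK_{H_k}(r,v)h_k(v)\,dv\Big)_{k\le d},\qquad h\in\mathfrak H .
\]
It satisfies $|\kappa_r|_\op=\max_{k\le d}r^{H_k}\le\sqrt T$ and $|\kappa_r-\kappa_s|^2=\sum_{k\le d}|r-s|^{2H_k}$. By (M1), $f(r,B_r+\phi_r)$ has the Malliavin derivative $\nabla f(r,B_r+\phi_r)(\kappa_r+D\phi_r)$. Both are $L^2$-continuous in $r$, so the integral defining $(\Phi_f\phi)_t$ converges in $\Db^{1,2}(\ell^2)$, and
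\[
 D(\Phi_f\phi)_t=\int_0^t\nabla f(r,B_r+\phi_r)(\kappa_r+D\phi_r)\,dr .
\]
The process $V=D\phi$ is adapted by (M3). Proposition~\ref{prop:key} now gives $[D\Phi_f\phi]\le\frac12(\sqrt T+\sqrt T)=\sqrt T$. As $\Phi_f\phi$ is $\Fb^W$-adapted, (ii) follows.

Now let $f$ be Borel. Fix $\phi,\psi\in\Ac$ and consider the finite measure
\[
 \nu(A):=\Eb\int_0^T\big(\mathbf 1_A(r,B_r+\phi_r)+\mathbf 1_A(r,B_r+\psi_r)\big)\,dr
\]
on $[0,T]\times\Rb^\Nb$. Lemma~\ref{lem:approx} provides smooth cylindrical $f_n$ with $|f_n|\le M$ and $f_n\to f$ in $L^2(\nu;\ell^2)$. Then $(\Phi_{f_n}\phi)_t\to(\Phi_f\phi)_t$ and $(\Phi_{f_n}\psi)_t\to(\Phi_f\psi)_t$ in $L^2(\Omega;\ell^2)$ for every $t$. So (i) passes to the limit by lower semicontinuity, and (ii) by the closedness of $\Ac_1$.
\end{proof}

\subsection{Fixed point and strong solution}
We are ready for the main result.

\begin{theorem}\label{thm:main}
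Assume \eqref{eq:noise}, let $x\in\Hc$, and let $b$ satisfy \eqref{eq:drift}. Then SDE \eqref{eq:SDE} has a strong solution on every stochastic basis. This solution is pathwise unique, unique in law and Malliavin differentiable. In particular, these conclusions hold for every $b\in\Bf$.
\end{theorem}

\begin{proof}
Put $f(t,z):=\beta(t,x+\Lambda z)$ for $z\in\mathcal Z$ and $f(t,z):=0$ otherwise. By Proposition~\ref{prop:contraction}(i) and Banach's theorem, $\Phi_f$ has exactly one fixed point $\phi\in\Ac$, which is the limit of $\phi^0:=0$, $\phi^{n+1}:=\Phi_f\phi^n$. Applying $\Lambda$ to the identity $\phi=\Phi_f\phi$ shows that
\[
 X:=x+\Bb+\Lambda\phi
\]
solves \eqref{eq:SDE}. If $X'$ is any weak solution on the same basis, then $\phi':=\int_0^\cdot\beta(r,X'_r)\,dr$ lies in $\Ac$ and $X'=x+\Lambda(B+\phi')$. Hence $\phi'=\Phi_f\phi'$, so $\phi'=\phi$ and $X'=X$. This is pathwise uniqueness.

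The processes $X^n:=x+\Bb+\Lambda\phi^n$ converge to $X$ in $L^2$ at each time, and
\[
 X^0=x+\Bb,\qquad X_t^{n+1}=x+\int_0^tb(r,X_r^n)\,dr+\Bb_t .
\]
By induction, $X^n_t$ is a Borel function of $(\Bb_r)_{r\le t}$, and this function does not depend on the basis. Therefore $X$ is $\Fb^\Bb$-adapted, and its law is the same on every basis.

Finally, $\phi^0\in\Ac_1$, so all $\phi^n$ lie in $\Ac_1$ by Proposition~\ref{prop:contraction}(ii), and so does their limit $\phi$. Since $\Bb_t\in\Db^{1,2}(\Hc)$ and $\Lambda:\ell^2\to\Hc$ is bounded, $X_t\in\Db^{1,2}(\Hc)$ for all $t$.
\end{proof}

\section{Example}\label{sec:example}

Theorem~\ref{thm:main} applies, for instance, to $b_k=C_k\lambda_k\mathbf 1_{A_k}$ with $(C_k)\in\ell^2$ and arbitrary Borel sets $A_k\subset[0,T]\times\Hc$. We now look at one such drift which belongs to $\Bf$. This section is not needed for the proof above.

Take $x=0$, $H_k=2^{-k-3}$, $\lambda_k=2^{-k}$ and $C_k=k^{-2}$. These parameters meet all the conditions of \cite{BBMP}. Let $\Hc_{\mathrm{fin}}$ be the set of finite linear combinations of the $e_k$, and put
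\[
 b(t,y):=v\,\mathbf 1_{\{y\notin\Hc_{\mathrm{fin}}\}},\qquad v:=\sum_{k\ge1}C_k\lambda_ke_k .
\]
The integrals in \eqref{eq:classB} vanish, so $b\in\Bf$. For each $t>0$, almost surely no coordinate of $tv+\Bb_t$ is zero. By Fubini's theorem the solution is therefore $X_t=tv+\Bb_t$.

The laws of $X$ and $\Bb$ on path space are mutually singular. To see this, let $Z_k(w):=\lambda_k^{-1}\int_0^1(t-\frac12)w_t^{(k)}dt$. Since $t-\frac12$ has mean zero on $[0,1]$,
\begin{align*}
 \Eb Z_k(\Bb)^2&=\frac12\int_0^1\!\!\int_0^1\Big(s-\frac12\Big)\Big(t-\frac12\Big)\big(1-|t-s|^{2H_k}\big)\,ds\,dt\\
 &\le\frac{H_k}4\int_0^1\!\!\int_0^1\log\frac1{|t-s|}\,ds\,dt=\frac38H_k .
\end{align*}
As $\sum_kH_k/C_k^2<\infty$, almost surely $Z_k(\Bb)/C_k\to0$, whereas $Z_k(X)/C_k=\frac1{12}+Z_k(\Bb)/C_k\to\frac1{12}$.

\begin{remark}
The example shows that two steps of the argument in \cite{BBMP} do not apply to all of $\Bf$. First, no equivalent change of measure removes this drift. The formula used there for the operator with kernel $K_H$ omits the factor $c_H\Gamma(H+\frac12)$, which is of order $\sqrt H$ as $H\to0$. Second, the approximating drifts used there depend only on the restriction of $b$ to $\Hc_{\mathrm{fin}}$, so here they all vanish. By Theorem~\ref{thm:main}, the theorem of \cite{BBMP} nevertheless holds as stated.
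\end{remark}

\appendix
\section{Technical Results}

The first lemma is a Hilbert--Schmidt form of the standard Gaussian gradient estimate. Its constants do not depend on $d$.

\begin{lemma}\label{lem:gauss}
Let $g\in C_c^\infty(\Rb^d;\Rb^d)$ with $|g|\le M$. Let $\xi$ be a centered Gaussian vector in $\Rb^d$ with independent coordinates and standard deviations $\sigma_j\ge\sigma>0$. Then $G(z):=\Eb\nabla g(z+\xi)$ satisfies
\[
 |G(z)|\le M\sigma^{-1},\qquad|G(z)-G(z')|\le\sqrt2\,M\sigma^{-2}|z-z'| .
\]
\end{lemma}
\begin{proof}
Let $\eta_j:=\xi_j/\sigma_j$. Gaussian integration by parts gives
\[
 \Eb\,\partial_jg(z+\xi)=\frac{\Eb[g(z+\xi)\eta_j]}{\sigma_j},\qquad
 \Eb\,\partial_i\partial_jg(z+\xi)=\frac{\Eb\big[g(z+\xi)(\eta_i\eta_j-\mathbf 1_{\{i=j\}})\big]}{\sigma_i\sigma_j}.
\]
The variables $\eta_j$, $(\eta_j^2-1)/\sqrt2$ and $\eta_i\eta_j$ with $i<j$ are orthonormal. Bessel's inequality, applied to each component of $g$ and summed, yields $|G(z)|^2\le\sigma^{-2}M^2$ and $\sum_i|\partial_iG(z)|^2\le2\sigma^{-4}M^2$. The latter bound implies the Lipschitz estimate.
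\end{proof}

\begin{lemma}\label{lem:approx}
Let $\nu$ be a finite Borel measure on $[0,T]\times\Rb^\Nb$, and let $f:[0,T]\times\Rb^\Nb\to\ell^2$ be Borel with $|f|\le M$. Then $f$ is a limit in $L^2(\nu;\ell^2)$ of smooth cylindrical functions bounded by $M$.
\end{lemma}
\begin{proof}
Normalize $\nu$, and let $f^d$ be the conditional expectation of the first $d$ components of $f$ given $(t,z_1,\dots,z_d)$. Then $|f^d|\le M$, and $f^d\to f$ in $L^2(\nu;\ell^2)$ by martingale and dominated convergence. Each $f^d$ is a function on $\Rb^{1+d}$, so it can be approximated in $L^2(\nu;\ell^2)$ by functions in $C_c(\Rb^{1+d};\Rb^d)$. Composing these with the nearest point projection onto the closed ball of radius $M$ does not increase the error. Finally, mollification preserves the bound $M$ and converges uniformly.
\end{proof}

\end{document}
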